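# Canonical heights for plane polynomial maps by counting base points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson and Wulcan constructed a canonical height for polynomial maps of the plane with small topological degree, and bounded the growth of orbits of canonical height zero. Their proof rests on the dynamical compactifications of Favre and Jonsson. We give a short proof of the full theorem from textbook facts about blow-ups and heights. The main observation is that the iterates of such a map have few base points. The rest is the Cauchy–Schwarz inequality and Cramer's rule.

## 1. Introduction

Let $f:\mathbf A^2\to\mathbf A^2$ be a polynomial map over $\overline{\mathbf Q}$, assumed dominant as in [JW, §2.2]. Let $\lambda_1=\lim_n(\deg f^n)^{1/n}$, and let $\lambda_2\ge1$ be the number of preimages of a general point. Let $h$ be the standard logarithmic height on $\mathbf A^2(\overline{\mathbf Q})\subset\mathbf P^2(\overline{\mathbf Q})$.

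**Theorem.** *Assume $\lambda_2<\lambda_1$.*

**(a)** *The limit $\hat h=\lim_n\lambda_1^{-n}\,h\circ f^n$ exists and is finite on $\mathbf A^2(\overline{\mathbf Q})$, and $\hat h\circ f=\lambda_1\hat h$. More precisely, there are $C>0$ and $0<\mu<\lambda_1$ such that, for all $n\ge0$ and all $P$,*
$$|h(f^n(P))-\lambda_1^n\hat h(P)|\le C\mu^n\,(h(P)+1).\tag{1}$$

**(b)** *$\hat h\not\equiv0$.*

**(c)** *If $\hat h(P)=0$, then $\limsup_n h(f^n(P))^{1/n}\le\lambda_2$.*

**(d)** *If $f$ is an automorphism, then $\hat h(P)=0$ if and only if $P$ is periodic.*

This is the Main Theorem of Jonsson and Wulcan [JW], together with the uniform estimate (1), which is not stated there.

### Previous work

To my knowledge, the only earlier proof of the whole theorem is that of [JW]. Its key input is a compactification of $\mathbf A^2$ adapted to $f$ [FJ11, Lemma 7.3]. That result comes from the dynamics of $f$ on a tree of valuations and the theory of eigenvaluations [FJ07]. Jonsson and Wulcan then study local heights near a fixed point at infinity, in two cases according to whether $\lambda_1$ is rational. For (d) they also use the Friedland–Milnor classification [FM] and Sibony's results on regular automorphisms [Sib]. Part (d) goes back to work of Silverman [Sil], Denis [De], Marcello and Kawaguchi [Ka].

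Several later results are related.

- Abboud [Ab] extends the valuative method to other affine surfaces.
- Jonsson and Reschke [JR] construct a canonical height for birational surface maps, but do not show that it is nonzero.
- Matsuzawa–Wang [MW] and Xie [Xie] use recursive height inequalities that hold outside a base locus. Xie deduces that $h(f^n(P))^{1/n}\to\lambda_1$ on Zariski dense orbits of surface maps with $\lambda_2<\lambda_1$.
- Hu and Song [HuS] use the arithmetic Hodge index theorem to prove general upper bounds. In our setting these give $h(f^n(P))=O(\lambda_1^n)$.

The last two items concern growth rates and upper bounds. They do not give the convergence in (a) or the statements (b) and (c).

### What is new

The contribution of this paper is the proof. It uses no valuation spaces, adapted compactifications, local dynamics or classification of automorphisms, and it assumes no theorem on degree growth. It has three steps.

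1. One self-intersection number shows that $f^n$ has only $O(n\lambda_2^n)$ base points, infinitely near ones included. By Cauchy–Schwarz, the polar divisors of $f^n$ and $f^{n+1}$ are proportional up to an error $O(n\lambda_2^n)$ (§2).
2. Cramer's rule turns this into a two-sided height inequality, valid at every point of $\mathbf A^2$, with an additive constant at most exponential in $n$ (§3).
3. Applying that inequality to the last $\delta N$ steps of an orbit of length $N$, for small $\delta$, gives (a), (b) and (c) (§4).

Part (d) needs one more intersection computation (§5).

We take for granted only basic intersection theory and elimination of indeterminacy on surfaces [Be, Chapters I–II], the product formula, Weil's height machine and Northcott's theorem [HiS, Part B].

Some of the ideas are borrowed. Computing on all blow-ups at once goes back to Manin, and was brought into dynamics by Cantat [Ca] and Boucksom–Favre–Jonsson [BFJ]. Base points of iterates of birational maps were counted by Blanc and Déserti [BD]. Estimating the coefficients of an identity of bounded degree by Cramer's rule is standard in effective elimination theory. Section 5 follows the strategy of [Sil] and [Ka].

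### Notation

From now on $\lambda_2<\lambda_1$. Put
$$d_n=\deg f^n,\qquad d=d_1,\qquad q_n=d_{n+1}/d_n,\qquad \kappa_n=(n+1)\,d^2\lambda_2^n .$$
Since $d_{m+n}\le d_md_n$, we have $\lambda_1^n\le d_n\le d^n$. We write $U\ll V$ if $U\le CV$ for a constant $C$ depending only on $f$.

## 2. Counting base points

A *model* is a surface obtained from $\mathbf P^2$ by finitely many blow-ups at points outside $\mathbf A^2$. A *divisor at infinity* is a $\mathbf Q$-divisor on a model, supported outside $\mathbf A^2$. We identify it with its pullbacks to higher models, which affects neither effectivity nor intersection numbers. We write $D\le D'$ if the divisor $D'-D$ is effective.

For each model $X$, the map $f$ extends to a morphism $X'\to X$ from some model $X'$. So $f^*$ acts on divisors at infinity. It preserves $\le$ and multiplies intersection numbers by $\lambda_2$. Let $L$ be the line at infinity and $L_n=(f^n)^*L$. Since $L\cdot L_m=d_m$, we have
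$$L_n\cdot L_{n+m}=\lambda_2^n\,d_m .\tag{2}$$

**Proposition 1.** *For all $n\ge0$,*
$$-\kappa_nL\ \le\ L_{n+1}-q_nL_n\ \le\ \kappa_nL .$$

*Proof.* Let $X_0=\mathbf P^2$. Obtain $X_n$ from $X_{n-1}$ by successively blowing up indeterminacy points of $f^n:X_{n-1}\dashrightarrow\mathbf P^2$ until none is left. Let $B_n$ be the set of all points blown up between $\mathbf P^2$ and $X_n$. For $p\in B_n$, let $E_p$ be the total transform of the exceptional curve of $p$.

The $E_p$ are pairwise orthogonal, and $E_p^2=-1$. Moreover
$$0\le E_p\le L.\tag{3}$$
Indeed, the pullback of $L$ passes through $p$, so after blowing up $p$ it contains the exceptional curve.

The net of curves defining $f^n$ on $\mathbf P^2$ has no fixed component and contains $d_nL$. At each blow-up, pull back the net and remove its fixed part $m_{n,p}E_p$. The integer $m_{n,p}\ge0$ is positive exactly when $f^n$ is indeterminate at $p$. On $X_n$ the net is free of base points, and the member $d_nL$ has become $L_n$. We thus have an equality of divisors
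$$L_n=d_nL-\sum_{p\in B_n}m_{n,p}E_p,\qquad\text{with } m_{n,p}\ge1\text{ for }p\in B_n\setminus B_{n-1}.$$

In $L_{n+1}-q_nL_n$ the multiples of $L$ cancel, so
$$L_{n+1}-q_nL_n=\sum_{p\in B_{n+1}}a_pE_p$$
with $a_p\in\mathbf Q$. Taking self-intersections and using (2), we find
$$\sum_p a_p^2=\lambda_2^n\,(2dq_n-q_n^2-\lambda_2)\le d^2\lambda_2^n .$$

For $p\in B_{n+1}\setminus B_n$ we have $a_p=-m_{n+1,p}\le-1$. Hence there are at most $d^2\lambda_2^n$ such points. This holds for every $n$, and $B_0=\emptyset$, so $\#B_{n+1}\le\kappa_n$. By Cauchy–Schwarz,
$$\sum_p|a_p|\le(\kappa_n\cdot d^2\lambda_2^n)^{1/2}\le\kappa_n.$$
The proposition now follows from (3). ∎

This already gives all we need about degrees. Sharper asymptotics are known [BFJ], but we do not use them.

**Corollary 2.** *We have $|q_n-\lambda_1|\ll\kappa_n\lambda_1^{-n}$ and $d_n\ll\lambda_1^n$.*

*Proof.* Apply $f^*$ to Proposition 1 and intersect with the nef divisor $L$. This gives $|d_{n+2}-q_nd_{n+1}|\le d\kappa_n$, and so $|q_{n+1}-q_n|\ll\kappa_n\lambda_1^{-n}$.

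Since $\lambda_2<\lambda_1$, we have $\sum_{k\ge n}\kappa_k\lambda_1^{-k}\ll\kappa_n\lambda_1^{-n}$. Thus $q_n$ converges at the stated rate. Its limit is $\lambda_1$, because $d_n=q_0\cdots q_{n-1}$. Finally, $d_n/\lambda_1^n=\prod_{k<n}(q_k/\lambda_1)$ is bounded, because $\sum_k|q_k-\lambda_1|<\infty$. ∎

## 3. From divisors to heights

Weil's height machine turns Proposition 1 into a height inequality with an unspecified constant depending on $n$. We need to know that this constant grows at most exponentially.

Let $K$ be a number field over which the polynomials and points under discussion are defined. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $n_v=[K_v:\mathbf Q_v]/[K:\mathbf Q]$.

For a polynomial $\phi$, let $\|\phi\|_v$ be the sum of the absolute values of its coefficients if $v$ is archimedean, and their maximum otherwise. This norm is submultiplicative. For a finite family $S$ of polynomials, put
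$$\|S\|_v=\max\Big(1,\ \max_{s\in S}\|s\|_v\Big),\qquad \eta(S)=\sum_vn_v\log\|S\|_v .$$
The number $\eta(S)$ does not depend on $K$. For a family of constants, such as a point $P$ or the family $S(P)$ of values at $P$, it is the standard affine height, and we then write $h$ instead of $\eta$.

If $g$ is a pair of polynomials, then $\|\phi\circ g\|_v\le\|\phi\|_v\|g\|_v^{\deg\phi}$. Hence $\eta(f^n\circ g)\le\eta(f^n)+d_n\eta(g)$. Take first $g=f$ and use induction on $n$, and then take $g=P$. With Corollary 2 we obtain
$$\eta(f^n)\le\eta(f)\sum_{k<n}d_k\ll\lambda_1^n,\qquad h(f^n(P))\ll\lambda_1^n\,(h(P)+1).\tag{4}$$

If $D$ is a divisor at infinity with integer coefficients on a model $X$, then $H^0(X,D)=\{\phi:\operatorname{div}\phi+D\ge0\}\cup\{0\}$ is a space of polynomials.

**Lemma 3.** *Let $D$ be such a divisor, with $D^2>0$. Let $S\subset H^0(X,D)$ be a finite set that generates $\mathcal O_X(D)$. Let $0\ne\phi\in H^0(X,D)$ and $S'=S\cup\{\phi\}$. Let the integer $T\ge2$ be an upper bound for $D^2$, for $\eta(S')$ and for the degrees of the elements of $S'$. Then*
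$$h(S'(P))\le h(S(P))+T^7\qquad\text{for all }P\in\mathbf A^2(\overline{\mathbf Q}).$$

*Proof.* Since $X$ is a surface, three general linear combinations $s_0,s_1,s_2$ of elements of $S$ have no common zero as sections of $\mathcal O_X(D)$. So $[s_0:s_1:s_2:\phi]$ is a morphism $X\to\mathbf P^3$ whose image misses $[0:0:0:1]$. As $D^2>0$, the image is a surface of degree $r\le D^2\le T$. Its equation can be taken monic of degree $r$ in the last variable.

It follows that $\phi^r$ is a linear combination of polynomials $u_1,\dots,u_M$, each a product of $r$ elements of $S'$ with at least one factor in $S$. Discarding some of them, we may assume that the $u_i$ are linearly independent. They have degree at most $T^2$, so $M\le\binom{T^2+2}{2}\le T^4$.

By Cramer's rule,
$$\Delta_0\,\phi^r=\sum_{i=1}^M\Delta_i\,u_i,\qquad\Delta_0\neq0.\tag{5}$$
Here each $\Delta_i$ is an $M\times M$ determinant, every column of which consists of coefficients of one of $\phi^r,u_1,\dots,u_M$. These polynomials have norm at most $\|S'\|_v^r$. Expanding the determinant gives $|\Delta_i|_v\le\|S'\|_v^{rM}$ for $0\le i\le M$.

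Put $M_v=M$ if $v$ is archimedean, and $M_v=1$ otherwise. We claim that
$$|\Delta_0|_v\,\|S'(P)\|_v\le M_v\,\|S'\|_v^{rM}\,\|S(P)\|_v .$$
This is clear if $\|S'(P)\|_v=\|S(P)\|_v$. Otherwise $\|S'(P)\|_v=|\phi(P)|_v$, so $|u_i(P)|_v\le|\phi(P)|_v^{r-1}\|S(P)\|_v$, and the claim follows by evaluating (5) at $P$.

Take logarithms and sum over $v$ with weights $n_v$. The term $\Delta_0$ disappears by the product formula, leaving
$$h(S'(P))-h(S(P))\le\log M+rM\,\eta(S')\le T^4+T^6\le T^7.\qquad∎$$

**Proposition 4.** *There is $A>1$, depending only on $f$, such that for all $n\ge0$ and $P\in\mathbf A^2(\overline{\mathbf Q})$,*
$$|h(f^{n+1}(P))-\lambda_1h(f^n(P))|\ll(n+1)\lambda_2^n\,h(P)+A^n .$$

*Proof.* Let $\{i,j\}=\{n,n+1\}$, in either order, and put $a=d_j$, $b=d_i$, $c=d_n\kappa_n$. Multiplying Proposition 1 by $d_n$ gives
$$aL_i\le D:=bL_j+cL$$
on $X_{n+1}$. Write $f^k=(x_k,y_k)$. The sections $1,x_k,y_k$ generate $\mathcal O(L_k)$. Hence the set of products
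$$S=\{1,\,x_j^b,\,y_j^b\}\cdot\{1,\,x^c,\,y^c\}$$
generates $\mathcal O(D)$, and $x_i^a$ and $y_i^a$ are sections of $\mathcal O(D)$.

Let $S''=S\cup\{x_i^a,y_i^a\}$. Its elements have degree at most $d_nd_{n+1}+c$, and
$$\eta(S'')\le a\,\eta(f^i)+b\,\eta(f^j),\qquad D^2=b^2\lambda_2^j+2bc\,d_j+c^2>0 .$$
By (4), these three quantities are at most $T=C_0^{n+1}$, for some integer $C_0\ge2$ depending only on $f$. Two applications of Lemma 3 give
$$a\,h(f^i(P))\le h(S''(P))\le h(S(P))+2T^7=b\,h(f^j(P))+c\,h(P)+2T^7 .$$

Using both orders of $i,j$ and dividing by $d_n$, we obtain
$$|h(f^{n+1}(P))-q_nh(f^n(P))|\le\kappa_nh(P)+2T^7 .$$
By Corollary 2 and (4), replacing $q_n$ with $\lambda_1$ adds an error $\ll\kappa_n(h(P)+1)$. So we may take $A=\max(C_0^7,\lambda_1)$. ∎

## 4. Proof of (a), (b) and (c)

Write $h_N=h(f^N(P))$. Let $0<\delta<1$. Proposition 4, applied to the point $f^{N-n}(P)$, gives
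$$|h_{N+1}-\lambda_1h_N|\ll(N+1)\,\lambda_2^n\,h_{N-n}+A^{\delta N},\qquad\text{where } n=\lfloor\delta N\rfloor.\tag{6}$$

**Proof of (a).** Fix $\delta$ with $A^\delta<\lambda_1$, and then $\mu$ with
$$\max\big(\lambda_2^\delta\lambda_1^{1-\delta},\,A^\delta\big)<\mu<\lambda_1 .$$
By (4) and (6), $|h_{N+1}-\lambda_1h_N|\ll\mu^N(h(P)+1)$. Therefore $\lambda_1^{-N}h_N$ converges to a finite limit $\hat h(P)$, and
$$\lambda_1^N\hat h(P)-h_N=\sum_{k\ge N}\lambda_1^{N-k-1}\,(h_{k+1}-\lambda_1h_k).\tag{7}$$
Summing the geometric series gives (1). The identity $\hat h\circ f=\lambda_1\hat h$ is immediate from the definition of $\hat h$. ∎

**Proof of (b).** Suppose $\hat h\equiv0$. Then (1) gives $h\circ f^N\le C\mu^N(h+1)$ for every $N$.

Fix $N$, and let $t\mapsto P_t$ be an affine parametrization of a general line. Then $t\mapsto f^N(P_t)$ is a polynomial map of degree $d_N$. Hence, as functions of $t\in\overline{\mathbf Q}$,
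$$h(f^N(P_t))=d_Nh(t)+O(1),\qquad h(P_t)=h(t)+O(1).$$
Letting $h(t)\to\infty$ yields $\lambda_1^N\le d_N\le C\mu^N$. This is false for large $N$. ∎

**Proof of (c).** Let $\hat h(P)=0$ and $\alpha=\limsup_N h_N^{1/N}$. By (4), $\alpha\le\lambda_1$. Suppose that $\alpha>\lambda_2$. Then $\alpha>1$, so we may choose a new $\delta\in(0,1)$ with $A^\delta<\alpha$. By (6),
$$\limsup_N|h_{N+1}-\lambda_1h_N|^{1/N}\le\max\big(\lambda_2^\delta\alpha^{1-\delta},\,A^\delta\big)<\alpha .$$
Thus $h_{N+1}-\lambda_1h_N=O(\gamma^N)$ for some $0<\gamma<\alpha\le\lambda_1$. Since $\hat h(P)=0$, formula (7) gives $h_N=O(\gamma^N)$. This contradicts the definition of $\alpha$. ∎

## 5. Proof of (d)

Let $f$ be an automorphism, so that $\lambda_2=1$. Now $L_i=(f^i)^*L$ is defined for all $i\in\mathbf Z$, and $L_i\cdot L_j=d_{|i-j|}$ as in (2). Since $\lambda_1^n\le d_n\ll\lambda_1^n$, we can fix $n\ge1$ with $d_{2n}\ge3d_n$. Note that $d_n\ge2$.

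The next lemma is a variant of Kawaguchi's inequality for regular automorphisms [Ka]. The proof below does not need regularity.

**Lemma 5.** *The divisor $D=L_n+L_{-n}-3L$ is effective.*

*Proof.* Work on a model $X$ on which $f^n$ and $f^{-n}$ extend to morphisms to $\mathbf P^2$. For $i\in\{-n,0,n\}$, the birational morphism $f^i:X\to\mathbf P^2$ restricts to an automorphism of $\mathbf A^2$. It therefore contracts every curve at infinity except one, the strict transform $C_i$ of the line at infinity. By the projection formula, the coefficient of $C_i$ in any divisor at infinity $G$ on $X$ equals $G\cdot L_i$.

Write $D=D^+-D^-$, with $D^\pm$ effective and without common component. We have
$$D\cdot L=2d_n-3>0,\qquad D\cdot L_{\pm n}=1+d_{2n}-3d_n>0 .$$
So no $C_i$ occurs in $D^-$. That is, $D^-\cdot L_i=0$ for $i\in\{-n,0,n\}$. Hence $D^-\cdot D=0$, which gives $(D^-)^2=D^+\cdot D^-\ge0$.

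On the other hand, $C_0$ does not occur in $D^-$, so $D^-$ is exceptional for $X\to\mathbf P^2$. The intersection form is negative definite on exceptional divisors. Thus $D^-=0$. ∎

The height attached to an effective divisor is bounded below outside its support [HiS, Theorem B.3.2]. So there is $C_1\ge0$ with
$$h\circ f^n+h\circ f^{-n}\ge3h-C_1\qquad\text{on }\mathbf A^2(\overline{\mathbf Q}).\tag{8}$$

Let $\hat h(P)=0$, and put $t_j=h(f^{nj}(P))$ for $j\ge0$. Suppose that $(t_j)$ is unbounded. Then there is $j\ge1$ with $t_j>\max(t_{j-1},C_1)$. By (8),
$$t_{j+1}-C_1\ge2(t_j-C_1).$$
In particular $t_{j+1}>\max(t_j,C_1)$, and by induction $t_{j+k}-C_1\ge2^k(t_j-C_1)$ for all $k\ge0$. This contradicts (c), since $2^{1/n}>1=\lambda_2$.

So the points $f^{nj}(P)$ have bounded height. They are all defined over one number field, so by Northcott's theorem they form a finite set. As $f$ is injective, $P$ is periodic. Conversely, a periodic point has an orbit of bounded height, so $\hat h(P)=0$. This completes the proof of the Theorem. ∎
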